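\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jr}{\la r\ra}
\newcommand{\ju}{\la u\ra}
\newcommand{\jv}{\la v\ra}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

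\begin{document}

\title[Optimal decay rates for nonlinear wave equations]{Optimal decay rates for wave equations with polynomial nonlinearities on asymptotically flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal pointwise decay rate for wave equations in three space dimensions with an arbitrary polynomial nonlinearity $F(\pa^2\phi,\pa\phi,\phi)$ of cubic or higher order. The rate is governed by an index $\cK(F)$, computed algebraically from the twists of the conformal primaries in $F$. On time-dependent backgrounds that are flat up to $O(r^{-1-\sigma})$ and satisfy a stationary local energy estimate, global solutions with decaying data and finite local energy norms are bounded by $\la t+r\ra^{-1}\la t-r\ra^{-\min(1+\sigma,\cK(F)-2)}$. No smallness or symmetry is needed, and only the terms $\phi^3,\phi^4$ require additional a priori decay. For every $F$ and $\sigma$ the exponent is attained.
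\end{abstract}

\maketitle

\section{Introduction}

We ask how fast solutions of a cubic or higher order wave equation on $\R^{1+3}$ decay, and how the answer depends on the nonlinearity. The background is described by an operator
\begin{equation}\label{P}
P=\pa_\alpha g^{\alpha\beta}\pa_\beta+g^\omega\Delta_\omega+B^\alpha\pa_\alpha+V,
\end{equation}
whose coefficients depend on $(t,x)$ and approach those of $\Box=-\pa_t^2+\Delta$ at the rate $r^{-1-\sigma}$. Here $\Delta_\omega$ is the Laplacian of $S^2$. The equation is
\begin{equation}\label{eq}
P\phi=F(\phi)+E(\phi),\qquad t\ge0,
\end{equation}
where $F$ is a polynomial in $\phi,\pa\phi,\pa^2\phi$ with constant real coefficients and no terms of degree below three. The optional term $E$ contains nonlinearities with variable coefficients.

Looi \cite{L3} proved the bound $\la t+r\ra^{-1}\la t-r\ra^{-1-\kappa}$ with $\kappa=\min(\sigma,\cT+\cN-3)$, where $\cN$ is the lowest degree in the nonlinearity and $\cT$ counts derivatives tangent to the light cone. This count overlooks cancellations, and it can be off by any amount. We replace $\cT+\cN$ by an algebraic index $\cK(F)$ (Theorem \ref{main}), and we show that the new exponent is optimal for every $F$ (Theorem \ref{sharp}). We also remove several hypotheses of \cite{L3}; see Remark \ref{compare}.

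\subsection*{History of related problems}
The passage from local energy decay to pointwise decay on nonstationary backgrounds is due to Metcalfe, Tataru and Tohaneanu \cite{MTT}. It was extended to all $\sigma>0$ in \cite{L1} and to nonlinear problems in \cite{L2,L3}. Our iteration follows their scheme. Estimates for nonlinear waves on asymptotically Kerr spacetimes are developed in \cite{Hi}.

Exact tails for small radial solutions with power nonlinearities were found in \cite{SBCR}. Anomalous cancellations, including tails that first appear at higher order in perturbation theory, were computed for radial models in \cite{BCR}. Luk and Oh \cite{LO} treat a very general class of equations whose coefficients have expansions at null infinity and become stationary at late times. They express the tail of a given weakly decaying solution through the limits of its higher radiation fields. Which limit is the first nonzero one is then decided equation by equation. Asymptotics for particular nonlinearities are proved in \cite{DMMY,LX,GK}. To our knowledge, a formula for the generic exponent of a general $F$, with matching upper and lower bounds, is new even for $P=\Box$.

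We borrow three further ideas. Conformal primaries are used in effective field theory to list differential polynomials modulo total derivatives and the field equation \cite{HLMM}. The conformal chart in Section \ref{sec:sharp} is that of Hofman and Maldacena \cite{HM}. Unique continuation was applied to waves without radiation in \cite{AS,LRY}, in the latter after a conformal inversion.

\subsection*{Setup and statement of the main theorems}
Put $u=t-r$, $v=t+r$ and $\la s\ra=(1+s^2)^{1/2}$. Let $Z$ denote the translations $\pa$, the rotations $\Omega$ and the scaling field $S=t\pa_t+r\pa_r$. We write $\phi_J=Z^J\phi$ and $\phi_{\le m}=(\phi_J)_{|J|\le m}$. A function $f$ lies in $S^Z(W)$ if $|f_J|\ls_J W$ for all $J$.

\subsubsection*{Local energy norms and assumptions on $P$}
For dyadic $R\ge1$ let $A_R=\{t\ge0,\ R\le\jr<2R\}$, and set
\[
\|w\|_{LE}=\sup_R R^{-1/2}\|w\|_{L^2(A_R)},\qquad
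\|f\|_{LE^*}=\sum_R R^{1/2}\|f\|_{L^2(A_R)},
\]
and $\|w\|_{LE^1}=\|\pa w\|_{LE}+\|\jr^{-1}w\|_{LE}$. Let $h$ be the difference between $g$ and the Minkowski metric. As in \cite{L3}, we assume for some $\sigma>0$ that
\begin{equation}\label{coef}
h^{\alpha\beta},B^\alpha\in S^Z(\jr^{-1-\sigma}),\qquad
\pa_tB^\alpha,V,g^\omega\in S^Z(\jr^{-2-\sigma}),\qquad g^\omega\text{ is radial}.
\end{equation}
We also assume stationary integrated local energy decay. We need it only for $w\in C_c^\infty(\{t>0\})$ and finitely many $i$:
\begin{equation}\label{siled}
\|\pa^{\le i}w\|_{LE^1}\ls\|\pa^{\le i}Pw\|_{LE^*}+\|\pa_t\pa^{\le i}w\|_{LE}.
\end{equation}

\subsubsection*{The index of a nonlinearity}
Let $\cB$ be the algebra of polynomials in $\phi$ and all its derivatives $\pa^I\phi$. Let $\cB_{n,d}$ be spanned by the monomials of degree $n$ with $d$ derivatives in total. The complexification of $\cB_{n,d}$ is a sum of irreducible Lorentz representations $(j,\bar j)$, with $j,\bar j\le d/2$ and $j+\bar j$ an integer. An element has \emph{spin} $s$ if it lies in the sum of those with $j+\bar j=s$. Define derivations $K_\alpha:\cB_{n,d}\to\cB_{n,d-1}$ by
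\[
K_\alpha(\pa^I\phi)=\pa^I\big(2x_\alpha(S+1)\phi-x^\beta x_\beta\,\pa_\alpha\phi\big)\big|_{(t,x)=0}.
\]
An element $O\in\cB_{n,d}$ of spin $s$ is a \emph{primary} if $K_\alpha O=0$ for all $\alpha$. Its \emph{twist} is
\[
\tau(O)=n+d-s\ \ge n.
\]

\begin{definition}\label{def:K}
The \emph{index} $\cK(F)$ is the supremum of the integers $k$ for which there is an identity in $\cB$, with finite sums,
\begin{equation}\label{rep}
F=\sum_i\pa^{I_i}O_i+\Box G+\sum_IA_I\,\pa^I(\Box\phi-F),\qquad |I_i|+\tau(O_i)\ge k.
\end{equation}
Here the $O_i$ are primaries, all terms of $O_i$ and $G$ are at least cubic, and all terms of $A_I$ are at least quadratic.
\end{definition}

By Lemma \ref{span}, $\cK(F)$ is at least the lowest degree in $F$. For each $k$, finite-dimensional linear algebra decides whether $\cK(F)\ge k$; see Section \ref{ss:nf}.

\begin{example}\label{ex}
The following values are verified in Section \ref{ss:ex}.
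\begin{enumerate}
\item If $F=\pa^I(\phi^n)$ with $|I|\le2$, then $\cK=n+|I|$.
\item For the timelike minimal surface equation, $F=\pa^\alpha\phi\,\pa^\beta\phi\,\pa_\alpha\pa_\beta\phi-\pa^\alpha\phi\,\pa_\alpha\phi\,\Box\phi$ and $\cK=5$.
\item If $F=\phi_t\,\pa^\alpha\phi_t\,\pa_\alpha\phi_t$, where $\phi_t=\pa_t\phi$, then $\cK=6$, whereas $\cT+\cN=4$.
\item If $F=\phi\,\pa^\alpha\phi\,\pa_\alpha\phi$, then $\cK=\infty$, whereas $\cT+\cN=4$.
\end{enumerate}
\end{example}

\begin{definition}\label{def:E}
The tangential derivatives are $\pa_t+\pa_r$ and $r^{-1}\Omega$, cut off near $r=0$. We let $E$ be a finite sum of terms of the following two kinds.
\begin{itemize}
\item[(E1)] A coefficient in $S^Z(1)$ times $\cN\ge3$ factors of $\phi$. Each factor carries at most two ordinary or tangential derivatives, and $\cT$ derivatives in total are tangential. This term has index $\cT+\cN$.
\item[(E2)] A term $c\,Y^n\pa_\alpha Y$, where $n\ge2$, $Y\in\{\phi,\pa_\beta\phi\}$, $c\in S^Z(1)$ and $\pa c\in S^Z(\jr^{-1})$. This term has index $n+2$.
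\end{itemize}
Let $\cK_E$ be the least index of these terms, with $\cK_E=\infty$ if there are none.
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{coef} and \eqref{siled}, and let
\[
\kappa=\min\big(\sigma,\ \cK(F)-3,\ \cK_E-3\big).
\]
Fix $m\ge0$ and $\delta_0>0$, and let $N$ be large depending on $m,\delta_0,\sigma,F,E$. Let $\phi$ be a smooth global solution of \eqref{eq} with
\begin{equation}\label{data}
|\phi_{\le N}(0,x)|+\jr|\pa\phi_{\le N}(0,x)|\ls\jr^{-2-\kappa}.
\end{equation}
Suppose that one of the following holds:
\begin{itemize}
\item[(A)] $\|\phi_{\le N}\|_{LE^1}<\infty$, and neither $F$ nor $E$ has a term $c\phi^3$ or $c\phi^4$;
\item[(B)] $|\phi_{\le N}|\ls\jv^{-1}\ju^{-\delta_0}$.
\end{itemize}
Then
\begin{equation}\label{bound}
|\phi_{\le m}(t,x)|\ls\frac1{\la t+r\ra\la t-r\ra^{1+\kappa}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{sharp}
Let $E=0$, let $F$ be arbitrary, and write $\cK=\cK(F)$.
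\begin{enumerate}
\item Suppose that $\cK<\infty$ and $P=\Box$. There is an open dense set of pairs $(\phi_0,\phi_1)\in C_c^\infty\times C_c^\infty$ with the following property. For all sufficiently small $\eps>0$, the solution with data $\eps(\phi_0,\phi_1)$ is global, satisfies \textup{(B)}, and obeys
\[
\lim_{\lambda\to\infty}\lambda^{\cK-1}\phi(\lambda t,\lambda x)=q(\pa)\frac1{t^2-r^2}\not\equiv0
\]
locally uniformly in $\{r<t\}$. Here $q$ is a homogeneous polynomial of degree $\cK-3$ that depends on the solution.
\item Suppose that $0<\sigma<\cK-3$. There are an operator $P=\Box+V$ satisfying \eqref{coef} and \eqref{siled}, and a global solution with $C_c^\infty$ data satisfying \textup{(B)}, such that $|\phi|\gtrsim t^{-2-\sigma}$ on $\{r=t/2\}$ for large $t$.
\end{enumerate}
In particular, the exponent in \eqref{bound} cannot be increased for any pair $(F,\sigma)$.
\end{theorem}

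The limit in (1) may vanish on special rays, including $x=0$. For the terms in $E$ we claim only the upper bound.

\begin{remark}\label{compare}
The choice $F=0$ in Theorem \ref{main} already covers the nonlinearities in both theorems of \cite{L3}, under fewer hypotheses. We assume no uniform energy bound, and we allow $\phi^5$. For $\phi^2\pa\phi$, the argument of \cite{L3} needs $\sigma>1/4$ and a small $LE^1$ norm (see Theorem 6.1 there); we need neither. For (E2), spherical symmetry is assumed in \cite{L3} unless $\pa_\alpha=\pa_t$; we assume none.

By Sobolev embedding, \eqref{data} follows from $\phi(0)\in L^2$ and $\jr^{3/2+\kappa}\pa\phi_{\le N+4}(0)\in L^2$. The weight printed in \cite{L3} is $\jr^{1/2+\kappa}$. The extra power is needed even for free waves, as $r^{-1}(\ju^{-\kappa-1/2}-\jv^{-\kappa-1/2})$ shows.
\end{remark}

\begin{remark}
The exclusion in (A) cannot be dropped. Put $\tilde t=t+4$. Take a cutoff $0\le\chi\le1$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Take a smooth $f$ with $f(s)=0$ for $s\le0$ and $f(s)=s^{2/5}$ for $s\ge1$. Then
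\[
\phi=\chi(r/\tilde t)\,\tilde t^{-3/5}+(1-\chi(r/\tilde t))\,r^{-1}f(\tilde t-r)
\]
has compactly supported data, has all $\phi_J\in LE^1$, and violates \eqref{bound}. The function $\Box\phi$ is supported in $\{r\le\tilde t/2\}$, where $\phi$ is positive and homogeneous of degree $-3/5$ in $(\tilde t,x)$. Hence $\Box\phi/\phi^3$ and $\Box\phi/\phi^4$ both lie in $S^Z(1)$.
\end{remark}

\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:not} fixes notation.
\item Section \ref{sec:prim} shows that derivatives of primaries span all nonlinearities, and that a primary of twist $\tau$ decays like $r^{-\tau}$ along light cones.
\item Sections \ref{sec:le} and \ref{sec:pre} contain the tools for the iteration.
\item Section \ref{sec:crit} starts the iteration for large solutions, by a rescaling argument and unique continuation.
\item Section \ref{sec:it} proves Theorem \ref{main}, and Section \ref{sec:sharp} proves Theorem \ref{sharp}.
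\end{itemize}

\section{Notation}\label{sec:not}

We write $x=r\omega$, and
\[
\mu=\la\min(r,|u|)\ra\sim\frac{\jr\ju}{\jv},\qquad
W_\gamma=\begin{cases}\jv^{-\gamma},&0<\gamma\le1,\\ \jv^{-1}\ju^{1-\gamma},&\gamma\ge1.\end{cases}
\]
Our goal is $\phi\in S^Z(W_{2+\kappa})$. For functions built from $\phi$, membership in a class $S^Z$ is meant up to an order that tends to infinity with $N$. Each step below loses finitely many vector fields, and the number of steps does not depend on $N$.

We write $\Box^{-1}f$ for the solution of $\Box w=f$ with zero data at $t=0$. If $\psi=rw$, then
\begin{equation}\label{null}
r\Box w=-4\pa_u\pa_v\psi+r^{-2}\Delta_\omega\psi,\qquad S=u\pa_u+v\pa_v.
\end{equation}

The \emph{wave zone} is $\cW=\{t\ge1,\ |u|\le v/3\}$. On it we use the classes
\[
\cS(\tau,\ell)=S^Z\big(\jv^{-\tau}\ju^{\tau-\ell}\big).
\]
They shrink as either index grows, and the indices add under multiplication. By \eqref{null}, tangential derivatives map $\cS(\tau,\ell)$ to $\cS(\tau+1,\ell)$.

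Let $\Gamma$ denote the fields $Z$ together with the Lorentz boosts. We use Klainerman's inequality
\begin{equation}\label{kl}
\ju^{|I|}|\pa^Iw|\ls|\Gamma^{\le|I|}w|.
\end{equation}
Since $t\pa_r+r\pa_t=S-u(\pa_t-\pa_r)$, each boost has the form $S^Z(1)Z+S^Z(\ju)\pa$ on $\cW$. We say that an expression $\pa^If$ has \emph{type} $(i,\tau,\ell)$ if $|I|=i$ and $\Gamma^{\le i}f\in\cS(\tau,\ell-i)$. This holds whenever $f\in\cS(\tau,\ell)$, and it implies $\pa^If\in\cS(\tau,\ell)$. Applying $Z$ to such an expression gives a sum of expressions of the same type.

\section{Conformal primaries}\label{sec:prim}

A conformal Killing field $X$ acts on functions by $X+\frac14\operatorname{div}X$. It therefore acts on jets at the origin, and so on $\cB$. Translations act as total derivatives, scaling acts on $\cB_{n,d}$ by $D=n+d$, and the special conformal fields act as the $K_\alpha$. Let $\cI\subset\cB$ be the ideal generated by all $\pa^I\Box\phi$. It is invariant, since the action preserves free waves.

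Put $M=\pa^\alpha K_\alpha$. The quadratic Casimir operator of the conformal algebra commutes with the action. On the part of $\cB_{n,d}$ of Lorentz type $(j,\bar j)$ it is given by the standard formula
\[
\mathsf C=c(D,j,\bar j)-M,\qquad c(D,j,\bar j)=D(D-4)+2j(j+1)+2\bar j(\bar j+1).
\]

\begin{lemma}\label{span}
Let $n\ge3$.
\begin{enumerate}
\item $\cB_{n,d}$ is spanned by the elements $\pa^IO$, where $O$ is a primary of degree $n$ and $|I|\ge0$.
\item If $A\in\cB_{n,d}$ is annihilated by all $K_\alpha$ and lies in $\pa\cB+\cI$, then $A\in\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
We complexify. Suppose that $\tau=D-j-\bar j\ge3$, $i\ge1$, $j'\ge j-i/2$ and $\bar j'\ge\bar j-i/2$. Convexity of $j(j+1)$ gives
\begin{equation}\label{cas}
c(D+i,j',\bar j')-c(D,j,\bar j)\ge i(2D+i-4)-i(2j+2\bar j+2)=i(2\tau+i-6)>0.
\end{equation}
Take an irreducible space of primaries of degree $n$ with parameters $(D,j,\bar j)$. Its derivatives of order $i\ge1$ span a Lorentz-invariant space on which $\mathsf C=c(D,j,\bar j)$. The Lorentz types $(j',\bar j')$ of that space satisfy the conditions above. By \eqref{cas}, $M$ acts on it diagonalisably with positive eigenvalues.

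We prove (1) by induction on $d$, the case $d=0$ being clear. By the induction hypothesis, $M$ is invertible on $\pa\cB_{n,d-1}$, and this space contains the range of $M$. Thus
\[
\cB_{n,d}=\ker M\oplus\pa\cB_{n,d-1}.
\]
Let $A\in\ker M$ have type $(j',\bar j')$. Then $\mathsf CK_\alpha A=c(n+d,j',\bar j')K_\alpha A$, and $K_\alpha A$ lies in the types $(j'\pm\frac12,\bar j'\pm\frac12)$ of $\cB_{n,d-1}$. By the induction hypothesis, every eigenvalue of $\mathsf C$ on these types has the form $c(n+d-i,j,\bar j)$, with $i,j,\bar j$ as in \eqref{cas}. All of them are smaller than $c(n+d,j',\bar j')$. Hence $K_\alpha A=0$, which proves (1).

For (2), write $A=A'+A''$ with $A'\in\pa\cB_{n,d-1}$ and $A''\in\cI$. Then $MA'=-MA''\in\cI$. The inverse of $M$ on $\pa\cB_{n,d-1}$ is a polynomial in $M$, so $A'\in\cI$.
\end{proof}

For a Lorentz matrix $L$ and $A\in\cB$, let $LA$ be obtained by replacing each directional derivative $\pa_X$ by $\pa_{LX}$. If $A$ has spin $s$, the polar decomposition of $L$ gives $|LA|\ls|L|^s$.

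Let $\Theta$ be a local conformal map, with $d\Theta=\Lambda L$ for a function $\Lambda>0$, and let $\phi=\Lambda\cdot\tilde\phi\circ\Theta$. Then every primary $O\in\cB_{n,d}$ satisfies
\begin{equation}\label{cov}
O(\phi)=\Lambda^{n+d}\,(LO)(\tilde\phi)\circ\Theta,
\end{equation}
where $L$ is frozen at the point of evaluation. To see this, translate so that this point and its image are the origin. By Liouville's theorem, $\Theta$ is then a linear map composed with a special conformal map. For the linear map, \eqref{cov} is immediate. Along a special conformal flow, $O(\phi)(0)$ is constant because $K_\alpha O=0$. Note that $\phi$ need not solve any equation.

We apply this to the inversion $\Theta(t,x)=(t,x)/(t^2-r^2)$ on $|u|\ge1$. Here $\Lambda=|uv|^{-1}$ and $|L|\ls v/|u|$, so
\begin{equation}\label{inv}
|O(\phi)|\ls v^{-\tau(O)}|u|^{-n}\,\big|(\pa^{\le d}\tilde\phi)\circ\Theta\big|^n.
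\end{equation}

\begin{lemma}\label{peel}
Suppose that $r\phi$ is a smooth function of $(u,1/r,\omega)$ up to $1/r=0$. Then every primary satisfies $O(\phi)=O(r^{-\tau(O)})$ as $r\to\infty$, locally uniformly in $u$.
\end{lemma}

\begin{proof}
After a time translation, $u\ge1$. The variables $(u,1/r,\omega)$ are smooth coordinates on the inverted space up to $1/r=0$, and $uv\phi$ is smooth in them. Now use \eqref{inv}.
\end{proof}

\section{From local energy norms to pointwise bounds}\label{sec:le}

We use the Sobolev inequality on conical regions, as in \cite{MTT}. For $1\le l\le\jr$,
\begin{equation}\label{sob}
|w(t,x)|\ls(l\jv)^{-1/2}\jr^{-1}\big\||w_{\le4}|+l|\pa w_{\le4}|\big\|_{L^2(Q)}.
\end{equation}
The region $Q$ is obtained from the point by rotations, by translations of length at most $l/8$, and by dilations with factors in $[1,2]$. The translations are in $r$ if $r\le t/2$ and in $t$ otherwise. The inequality follows from the Sobolev embedding on $S^2$ and the one-dimensional embedding in each of the other two parameters. For $r\ls1$ one uses a unit ball in place of the rotations and translations.

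We also use the inequality of Klainerman and Sideris \cite[Lemma 2.3]{KS}, in the form
\begin{equation}\label{ks}
\mu|\pa^2w|\ls|\pa w_{\le1}|+\jr|\Box w|.
\end{equation}
It is trivial for $\mu\ls1$. Otherwise it follows by solving the identities for $\pa_tSw$, $\pa_rSw$ and $\Box w$ for the three unknowns $\pa_t^2w$, $\pa_t\pa_rw$, $\pa_r^2w$.

\begin{proposition}\label{init}
Assume \textup{(A)}. Put $b=(\jv\jr\mu)^{-1/2}$ and $\sigma_0=\min(\sigma,\frac12)$. Then $\phi\in S^Z(\jv^{-1/2})$ and $\pa\phi\in S^Z(b)$, and
\begin{equation}\label{crit}
|\Box\phi_J|\ls|\phi_{\le|J|/2}|\,|\phi_{\le|J|}|\,b+\jv^{-1/2}\jr^{-1-\sigma_0}\mu^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
The first bound is \eqref{sob} with $l=\jr$. Since $\phi^3$ and $\phi^4$ are absent, it implies
\[
\jr|\Box\phi_J|\ls|\pa\phi_{\le|J|+1}|+\jr^{-1}|\phi_{\le|J|+2}|.
\]
So $\mu\pa^2\phi_J\in LE$ by \eqref{ks}. Now \eqref{sob} with $l=\mu$ gives $\pa\phi\in S^Z(b)$, and then \eqref{ks} gives $\pa^2\phi\in S^Z(\mu^{-1}b)$. Tangential derivatives obey the same bounds.

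The first term on the right of \eqref{crit} controls $\phi^2\pa\phi$. It also controls $\phi^5$, since $\jv^{-3/2}\ls b$. Each other nonlinear term is bounded by one of
\[
\jv^{-1}\mu^{-1}b,\qquad\jv^{-1/2}b^2,\qquad\jv^{-3/2}b,\qquad\jv^{-3},
\]
and all four are $O(\jv^{-1/2}\jr^{-3/2}\mu^{-1})$. The linear terms are $O(\jv^{-1/2}\jr^{-1-\sigma}\mu^{-1})$.
\end{proof}

\subsection{Derivative bounds}
We call the nonlinearity \emph{short range} if, for some $0<\delta\le\min(\sigma,\frac12)$,
\begin{equation}\label{SR}
|Z^J(F+E)|\ls\jv^{-\delta}\jr^{-1}|\pa\phi_{\le|J|+1}|+\ju^{-\delta}\jr^{-2}|\phi_{\le|J|}|.
\end{equation}
This is immediate under (B). Under (A) it is proved in Section \ref{sec:crit}.

\begin{proposition}\label{der}
Assume \eqref{SR}, and let $W$ be a product of powers of $\jr,\ju,\jv$. If $\phi\in S^Z(W)$, then $\pa\phi\in S^Z(\mu^{-1}W)$.
\end{proposition}

\begin{proof}
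We may assume that $\mu\ge8$. Let $\Sigma$ be the segment from the given point along which $v,\omega$ are fixed and $u$ increases by $\mu/8$. For any $w$, put $\psi=rw$. By \eqref{null},
\[
v\pa_v\psi=S\psi-u\pa_u\psi,\qquad 4\pa_u(v\pa_v\psi)=vr^{-1}\Delta_\omega w-vr\Box w.
\]
After an integration by parts, the first identity bounds the mean of $v\pa_v\psi$ over $\Sigma$ by $Cv\sup_\Sigma|w_{\le1}|$. The second bounds its oscillation. Therefore
\[
|v\pa_v\psi|+|u\pa_u\psi|\ls v\sup_\Sigma\big(|w_{\le2}|+\mu r|\Box w|\big).
\]
We divide by $r|u|\sim v\mu$ and bound the angular derivatives by $r^{-1}|\Omega w|$. This gives
\[
|\pa w|\ls\sup_\Sigma\big(\mu^{-1}|w_{\le2}|+r|\Box w|\big).
\]
By \eqref{coef} and \eqref{SR}, $r|\Box\phi_J|\ls\jr^{-\delta}|\pa\phi_{\le|J|+1}|+\jr^{-1}|\phi_{\le|J|+2}|$. So a bound $\pa\phi\in S^Z(\mu^{-\theta}W)$ improves to the same bound with $\min(1,\theta+\delta)$ in place of $\theta$. We start from $\theta=0$ and repeat.
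\end{proof}

\section{Preliminaries for the iteration}\label{sec:pre}

\subsection{Estimates for the fundamental solution}
By Kirchhoff's formula and \eqref{data}, the free wave with the data of $\phi_J$ is
\begin{equation}\label{free}
O\Big(\frac{\jv}{tr}\int_{|u|}^v\rho\la\rho\ra^{-3-\kappa}\,d\rho\Big)=O(W_{2+\kappa}).
\end{equation}
For the source we use the positivity of the fundamental solution, as in \cite{John}:
\begin{equation}\label{duh}
r|\Box^{-1}f|(t,x)\ls\int_{|u|}^v\int_{-v'}^u\rho\,\sup_{\omega'}|f(u',v',\omega')|\,du'dv',\qquad\rho=\frac{v'-u'}2.
\end{equation}

\begin{lemma}\label{fs1}
Let $\gamma>0$ and $0<\delta<1$. If $|f|\ls\jv^{-\gamma}\jr^{-1-\delta}\mu^{-1}$, then $r|\Box^{-1}f|\ls\jv W_{\gamma'}$ for $0<\gamma'<\gamma+\delta$.
\end{lemma}

\begin{proof}
The part $\rho\ge v'/3$ of the inner integral in \eqref{duh} is $O(\la v'\ra^{-\gamma-\delta}\log(2+v'))$. The part $\rho<v'/3$ occurs only when $u\le v'\le3u$, and it is $O(\la v'\ra^{-\gamma}\la v'-u\ra^{-\delta})$. Now integrate in $v'$.
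\end{proof}

The next lemma gains one power of $\ju$ for each total derivative. The case of one derivative goes back to \cite{MTT}.

\begin{lemma}\label{fs2}
Let $f$ be supported in $\cW$, and let $\pa^If$ have type $(i,\tau,\ell)$ with $\tau>2$. Then $r|\Box^{-1}\pa^If|\ls\ju^{1-\gamma'}$ whenever
\[
1<\gamma'\le i+\tau-1,\qquad\gamma'<\ell-2.
\]
\end{lemma}

\begin{proof}
Let $U$ be the value of $\ju$ at the point of evaluation. Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and split $f=f_1+f_2$ with $f_1=\chi(u'/U)f$. The $\Gamma$-derivatives of the cutoff are bounded on $\cW$, uniformly in $U$.

Since $f$ vanishes near $t=0$, we may commute $\pa$ and $\Gamma$ through $\Box^{-1}$. By \eqref{kl} and \eqref{duh},
\[
r|\Box^{-1}\pa^If_1|\ls U^{-i}\,U^{2-\tau}\int_{|u'|\le2U}\la u'\ra^{\tau+i-\ell}du'\ls U^{2-\tau-i}+U^{3-\ell}\log(2U).
\]
For $f_2$ we apply \eqref{duh} to $\pa^If_2\in\cS(\tau,\ell)$ directly:
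\[
r|\Box^{-1}\pa^If_2|\ls\int_{|u'|\ge U}|u'|^{\tau-\ell}\int_{|u'|}^\infty(v')^{1-\tau}dv'du'\ls U^{3-\ell}.\qedhere
\]
\end{proof}

\subsection{From decay in $r$ to decay in $t$}
The following proposition is the only place where \eqref{siled} is used.

\begin{proposition}\label{conv}
Assume \eqref{SR}, and let $\gamma<\gamma'<\gamma+\delta$. If $\phi\in S^Z(W_\gamma)$ and $r|\phi_J|\ls\jv W_{\gamma'}$ for all $J$, then $\phi\in S^Z(W_{\gamma'})$.
\end{proposition}

\begin{proof}
Only the region $r\le t/4$ with $t$ large is at issue. The two hypotheses give $\phi\in S^Z(\jr^{-1}\jv W_{\gamma'})$. Let $Q_T=\{T\le t\le2T,\ r\le t/2\}$. By Proposition \ref{der} and $t\pa_t=S-r\pa_r$,
\begin{equation}\label{QT}
|\phi_J|+\jr|\pa\phi_J|+T|\pa_t\phi_J|\ls\jr^{-1}T^{1-\gamma'}\quad\text{on }Q_T.
\end{equation}
By \eqref{sob} with $l=\jr$, it suffices to show for $w=\Omega^jS^k\phi$ that
\begin{equation}\label{goal}
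\|\pa^{\le i}w\|_{LE^1(Q_T)}\ls T^{1/2-\gamma'}.
\end{equation}
On the part $r\ge T/8$ this follows from \eqref{QT}.

For the remaining part we apply \eqref{siled} to $\chi w$, where $\chi=\chi_1(t/T)\chi_2(r/T)$. Here $\chi=1$ on $Q_T\cap\{r\le T/8\}$, and $\chi$ is supported in $\{T/2\le t\le4T,\ r\le T/4\}$. By \eqref{QT}, the last term of \eqref{siled} is $O(T^{1/2-\gamma'})$. Since $\nabla_x\chi$ is supported where $r\sim T$, \eqref{QT} also gives
\[
|\pa^{\le i}[P,\chi]w|\ls T^{-1-\gamma'}\jr^{-1}+T^{-\gamma'}\jr^{-2-\sigma}.
\]
By \eqref{SR} and Proposition \ref{der}, $|Z^JP\phi|\ls T^{-\gamma-\delta}\jr^{-2}$ on the support of $\chi$. On that set $\|f\|_{LE^*}\ls T^{1/2}\sum_{R\ls T}R^2\sup_{A_R}|f|$. So both of these terms contribute $O(T^{1/2-\gamma'})$.

Finally, $Pw-\Omega^j(S+2)^kP\phi$ is a sum of terms
\[
\big(S^Z(\jr^{-1-\sigma})\,\pa^{\le1}\pa+S^Z(\jr^{-2-\sigma})\big)\,\Omega^{j'}S^{k'}\phi.
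\]
Because $g^\omega$ is radial, each term has either $k'=k$ and $|j'|<|j|$, or $k'<k$ and $|j'|\le|j|+2$. Its contribution is at most the $LE^1$ norm of $\pa^{\le i+1}\Omega^{j'}S^{k'}\phi$ on $Q_{T/2}\cup Q_T\cup Q_{2T}$. Thus \eqref{goal} follows by lexicographic induction on $(k,|j|)$.
\end{proof}

\section{The critical nonlinearities $\phi^2\pa\phi$ and $\phi^5$}\label{sec:crit}

Throughout this section we assume (A). The terms $\phi^2\pa\phi$ and $\phi^5$ scale like $\Box\phi$ under
\[
\phi^\lambda(t,x)=\lambda^{1/2}\phi(\lambda t,\lambda x),
\]
so Proposition \ref{init} alone gives no gain for them. We first show that $\phi$ must become small at some large scale.

We use H\"ormander's uniqueness theorem \cite[Theorem 28.3.4]{Ho4} in the following form. Let $w\in H^1_{\rm loc}$ satisfy $|\Box w|\le C|w|$ near a point $p$, and let $f$ be smooth with $df(p)$ spacelike. Suppose that $f$ has positive second derivative at $p$ along every null line tangent at $p$ to its level set. If $w=0$ on $\{f>f(p)\}$, then $w=0$ near $p$. These conditions on $f$ hold for $f=r$ at every point with $r>0$.

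\begin{lemma}\label{rigid}
There is a sequence $\lambda_j\to\infty$ such that $\phi^{\lambda_j}\to0$ locally uniformly on $\{t\ge0,\ r>0\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: limits of rescalings.}
Put $b_0=(vr\min(r,|u|))^{-1/2}$. Proposition \ref{init} and (A) give, uniformly in $\lambda\ge1$ and $R\ge1/\lambda$,
\begin{equation}\label{resc}
\begin{gathered}
|\Omega^{\le2}\phi^\lambda|\ls v^{-1/2},\qquad|\pa\Omega^{\le2}\phi^\lambda|\ls b_0,\\
\big\||\pa\phi^\lambda|+r^{-1}|\phi^\lambda|\big\|_{L^2(R<r<2R)}\ls R^{1/2}.
\end{gathered}
\end{equation}
Thus $\Omega^{\le2}\phi^\lambda$ is locally bounded in $C^{1/2}$ on $\{t\ge0,\ r>0\}$. Let $\mathcal A$ be the set of locally uniform limits of $\phi^\lambda$ along sequences $\lambda\to\infty$. It is nonempty, compact and invariant under rescaling. We must show that $0\in\mathcal A$.

Each $\Phi\in\mathcal A$ satisfies \eqref{resc} for all $R>0$. After rescaling, the last term of \eqref{crit} is $O(\lambda^{-\sigma_0}\log\lambda)$ in $L^1_{\rm loc}(r>0)$. Hence
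\[
|\Box\Phi|\ls\Phi^2b_0
\]
in the sense of distributions on $\{t>0,\ r>0\}$.

The backward light cone of a point with $u<0$ stays in a compact subset of $\{u<0\}$. There $b_0$ is bounded. The rescaled free wave \eqref{free} and the rescaled last term of \eqref{crit} tend to zero uniformly on this set. Passing to the limit in Duhamel's formula and applying Gr\"onwall's inequality, we find that $\Phi=0$ for $u\le0$.

\emph{Step 2: a limit without radiation.}
Let $\Psi=r\Phi$. For $0\le u\le v/2$, integrating \eqref{resc} from $u=0$ gives $|\Omega^{\le2}\Psi|\ls u^{1/2}$. So $|\Phi|b_0\ls r^{-2}$ in this region. The same bound holds for $u\ge v/2$ directly from \eqref{resc}. By \eqref{null},
\begin{equation}\label{ineq}
|-4r^2\pa_u\pa_v\Psi+\Delta_\omega\Psi|\ls|\Psi|.
\end{equation}
We integrate this from $u=0$, and then from $v=\infty$. For some function $\Psi_\infty(u,\omega)$,
\begin{equation}\label{rad}
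|\pa_v\Psi|\ls u^{3/2}v^{-2},\qquad|\Psi-\Psi_\infty|\ls u^{3/2}v^{-1}\qquad(0\le u\le v/2).
\end{equation}
The last bound in \eqref{resc} gives
\begin{equation}\label{flux}
\frac1R\int_R^{2R}\int_0^{R/2}\|\pa_u\Psi\|_{L^2(S^2)}^2\,du\,dv\ls1.
\end{equation}
Letting $R\to\infty$, we obtain $\pa_u\Psi_\infty\in L^2(du\,d\omega)$. Hence $\|\Psi_\infty(u)\|_{L^2(S^2)}=o(u^{1/2})$ as $u\to\infty$.

Rescaling preserves \eqref{rad} and replaces $\Psi_\infty$ by $\lambda^{-1/2}\Psi_\infty(\lambda u,\omega)$, which tends to zero. So we may replace $\Phi$ by a limit of its own rescalings, and assume that $\Phi\in\mathcal A$ has $\Psi_\infty=0$.

\emph{Step 3: unique continuation.}
Put
\[
\tilde u=\frac{u-1}{u+1},\qquad\tilde v=\frac{v-1}{v+1},\qquad\tilde r=\frac{\tilde v-\tilde u}2.
\]
This maps the forward cone onto the bounded diamond $\{-1\le\tilde u\le\tilde v<1\}$ in a second copy of Minkowski space. Since $r^2\pa_u\pa_v=\tilde r^2\pa_{\tilde u}\pa_{\tilde v}$, inequality \eqref{ineq} keeps its form.

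Extend $\Psi$ by zero outside the diamond. By \eqref{rad}, the extension is continuous on $\{\tilde r>0\}$. It also lies in $H^1_{\rm loc}$ there. Indeed, near $\tilde v=1$ the derivatives $\pa_{\tilde v}\Psi$ and $\Omega\Psi$ are locally bounded, and $\pa_{\tilde u}\Psi\in L^2_{\rm loc}$ by \eqref{flux} because $d\tilde v\sim v^{-2}dv$.

We already know \eqref{ineq} across $\tilde u=-1$ when $\tilde v<1$. To extend it across $\tilde v=1$, multiply $\Psi$ by a cutoff $\chi_\eps(\tilde v)$ that removes an $\eps$-neighbourhood of this surface. The resulting error is $-4\tilde r^2\pa_{\tilde u}(\chi_\eps'\Psi)$. It tends to zero in distributions, because $\Psi\to0$ locally uniformly as $\tilde v\to1$.

Thus $w=\Psi/\tilde r$ satisfies $|\Box w|\ls\tilde r^{-2}|w|$ on $\{\tilde r>0\}$, and it has bounded support. If $w\ne0$, then $\tilde r$ attains a positive maximum on this support, which contradicts H\"ormander's theorem. Hence $\Phi=0$.
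\end{proof}

\begin{proposition}\label{start}
Let $\delta_1=\sigma_0/4$. Then $\phi\in S^Z(\jr^{-1/2}\jv^{-\delta_1})$, and consequently \eqref{SR} holds.
\end{proposition}

\begin{proof}
Let $e_i(v)=\sup_{t+r=v}\jr^{1/2}|\phi_{\le i}|$, which is bounded and continuous. We claim that
\begin{equation}\label{e}
e_i(v)\ls\jv^{-\delta_1}+\sup_{v'\le v}\Big(\frac{\la v'\ra}{\jv}\Big)^{1/4}H_i(v'),\qquad
H_0=e_0^{3/2},\quad H_i=e_{\lfloor i/2\rfloor}\ \ (i\ge1).
\end{equation}
For $r\le\jv^{1-2\delta_1}$ this follows from $\phi\in S^Z(\jv^{-1/2})$. For larger $r$ we solve \eqref{crit}. By \eqref{free} and Lemma \ref{fs1} with $\gamma'=\frac12+2\delta_1$, the data and the last term of \eqref{crit} contribute $O(\jv^{-\delta_1})$.

The first term of \eqref{crit} is at most $CH_i(v)\jr^{-3/4}\jv^{-1/4}b$. For it the inner integral in \eqref{duh} is $O(H_i(v')\la v'\ra^{-1/2})$. Since $\int_{|u|}^v\la v'\ra^{-3/4}dv'\ls r\jv^{-3/4}$, we obtain \eqref{e}.

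Now put $\bar e(v)=\sup_{v'\le v}(\la v'\ra/\jv)^{1/6}e_0(v')$, so that
\[
e_0(v)\le C\jv^{-\delta_1}+C\bar e(v)^{3/2}.
\]
Lemma \ref{rigid} and the bound $\jr^{1/2}|\phi|\ls(\jr/\jv)^{1/2}$ show that $\bar e(\lambda_j)\to0$. Fix $\eps>0$ with $C(2\eps)^{3/2}\le\eps/2$. Then choose $v_0=\lambda_j$ with $\bar e(v_0)\le\eps$ and $C\la v_0\ra^{-\delta_1}\le\eps/2$.

On any interval $[v_0,v_1]$ where $\bar e\le2\eps$, we get $e_0\le\eps$ and hence $\bar e\le\eps$. By continuity, $\bar e\le\eps$ on $[v_0,\infty)$. It follows that $e_0\le C'\jv^{-\delta_1}+\frac12\bar e$ for all $v$. Since $\delta_1\le1/6$, multiplying by $\jv^{\delta_1}$ and taking suprema over bounded intervals gives $e_0\ls\jv^{-\delta_1}$.

Induction in \eqref{e} gives the same bound for every $e_i$. Any two factors of the nonlinearity therefore have product $O(\jr^{-1}\jv^{-2\delta_1})$. As $\phi^3$ and $\phi^4$ are absent, \eqref{SR} follows.
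\end{proof}

\section{The iteration}\label{sec:it}

We now prove Theorem \ref{main}. Under either hypothesis we have \eqref{SR}.

\subsection{Reaching a rate $\gamma>1$}
Under (B) there is nothing to do. Under (A) we start from $\phi\in S^Z(W_\gamma)$ with $\gamma=\frac12$. While $\gamma\le1$, Proposition \ref{der}, \eqref{coef} and \eqref{SR} give
\[
\Box\phi\in S^Z(\jv^{-\gamma}\jr^{-1-\delta}\mu^{-1}).
\]
By \eqref{free}, Lemma \ref{fs1} and Proposition \ref{conv}, we may increase $\gamma$ by $\delta/2$. After finitely many steps $\gamma>1$. We then decrease $\delta$, once, so that $\delta\le2(\gamma-1)$.

For the rest of the section we assume
\begin{equation}\label{hyp}
\phi\in S^Z(W_\gamma),\qquad1+\delta/2\le\gamma<2+\kappa.
\end{equation}
We shall improve $\gamma$ to $\gamma'=\min(\gamma+\delta/2,\,2+\kappa)$. Finitely many such steps prove the theorem.

\subsection{The variable coefficient terms}
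Let
\[
\cR=\Box\phi-F(\phi)=(\Box-P)\phi+E(\phi).
\]
On $\cW$ we have $\phi\in\cS(1,\gamma)$ and $\pa\phi\in\cS(1,\gamma+1)$. We also have $\pa B\in S^Z(\jr^{-2-\sigma})$ there, by \eqref{coef} and $r\pa_r=S-t\pa_t$. Write
\[
(P-\Box)\phi=\pa_\alpha\big(h^{\alpha\beta}\pa_\beta\phi+B^\alpha\phi\big)+\big(V-\pa_\alpha B^\alpha+g^\omega\Delta_\omega\big)\phi.
\]
Both $h\pa\phi$ and $\pa(B\phi)$ lie in $\cS(2+\sigma,\gamma+2+\sigma)$, and $B\phi\in\cS(2+\sigma,\gamma+1+\sigma)$. So the first term has type $(1,2+\sigma,\gamma+2+\sigma)$. The second has type $(0,3+\sigma,\gamma+2+\sigma)$.

A term (E1) has type $(0,\cT+\cN,3\gamma)$. A term (E2) is a multiple of
\[
\pa_\alpha(cY^{n+1})-(\pa_\alpha c)Y^{n+1},
\]
whose two parts have types $(1,n+1,3\gamma)$ and $(0,n+2,3\gamma)$. In summary, on $\cW$ the function $\cR$ is a sum of expressions whose types satisfy
\begin{equation}\label{types}
i\le1,\qquad\tau>2,\qquad i+\tau\ge3+\kappa,\qquad\ell\ge\gamma+2+\delta.
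\end{equation}
In particular $\cR\in\cS(2+\kappa,\gamma+2)$.

\subsection{Expansion in the wave zone}
The coefficients of $P$ need not have any expansion at null infinity, so Lemma \ref{peel} does not apply to $\phi$ itself. The following partial expansion is enough.

\begin{lemma}\label{exp}
Assume \eqref{hyp} and put $a=\gamma-1$. If $0\le\theta\le\kappa$ and $\theta<a$, then on $\cW$
\begin{equation}\label{X}
r\phi=\sum_{0\le j<\theta}v^{-j}\psi_j(u,\omega)+\psi^\flat,\qquad\psi_j\in S^Z(\ju^{j-a}),\quad\psi^\flat\in\cS(\theta,a).
\end{equation}
\end{lemma}

\begin{proof}
Let $X^\theta$ be the space of functions of the form on the right of \eqref{X}. It is an algebra. It is preserved by $\pa_u,\pa_v,\Omega,S$, and by multiplication by $v/r$, $1/r$ and smooth functions of $\omega$.

For $\theta=0$ the claim is \eqref{hyp}. Let $\theta>0$, and assume inductively that $\psi=r\phi$ lies in $X^{\theta_0}$, where $\theta_0=\max(\theta-1,0)$. By \eqref{null},
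\[
4\pa_u\pa_v\psi=r^{-2}\Delta_\omega\psi-rF(\phi)-r\cR.
\]
Since $F$ is at least cubic, the first two terms on the right lie in $v^{-2}X^{\theta_0}$. The last lies in $\cS(1+\theta,a+2)$. Thus
\[
\pa_u\pa_v\psi=\sum_{1\le j<\theta}v^{-1-j}f_j(u,\omega)+S^Z\big(\jv^{-1-\theta}\ju^{\theta-1-a}\big),\qquad f_j\in S^Z(\ju^{j-1-a}).
\]
All these powers of $\ju$ are integrable, because $\theta<a$.

For $u\ge-1$ and large $v$, we integrate in $u$ from the boundary $u=v/3$. On that boundary $\pa_v\psi=O(v^{-1-a})$ by Proposition \ref{der}. This gives
\[
\pa_v\psi=-\sum_{1\le j<\theta}v^{-1-j}\int_u^\infty f_j\,du'+O\big(v^{-1-\theta}\ju^{\theta-a}\big).
\]
For $u\le1$ we integrate from $u=-v/3$ instead. The coefficients agree on the overlap, by uniqueness of asymptotic expansions. Integrating from $v=\infty$ now yields \eqref{X} with pointwise bounds, where $\psi_0=\lim_{v\to\infty}\psi=O(\ju^{-a})$.

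The same argument applies after commuting with any product of $\pa_u,\pa_v,\Omega,S$. Integrating the resulting expansions along the flows of these fields and comparing coefficients shows that they are the termwise derivatives of \eqref{X}. This gives the $S^Z$ bounds.
\end{proof}

\begin{proposition}\label{prim}
Under the hypotheses of Lemma \ref{exp}, every primary $O$ of degree at least three satisfies
\[
O(\phi)\in\cS\big(\min(\tau(O),3+\theta),\,3\gamma\big).
\]
\end{proposition}

\begin{proof}
Expand $v^{-j}=(2r+u)^{-j}$ in powers of $u/r$. We obtain $\phi=\phi^\sharp+\phi^\flat$, where
\[
\phi^\sharp=\sum_{0\le j<\theta}r^{-1-j}\psi_j'(u,\omega),\qquad\psi'_j\in S^Z(\ju^{j-a}),\qquad\phi^\flat\in\cS(1+\theta,\gamma).
\]
Each term of $O(\phi)-O(\phi^\sharp)$ has a factor from $\phi^\flat$ and at least two more factors in $\cS(1,\gamma)$. So this difference lies in $\cS(3+\theta,3\gamma)$.

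Writing the derivatives in the coordinates $(u,r,\omega)$ shows that $O(\phi^\sharp)$ is a finite sum of terms $r^{-p}c_p(u,\omega)\in\cS(p,3\gamma)$. By Lemma \ref{peel}, $c_p=0$ for $p<\tau(O)$.
\end{proof}

\subsection{The improvement step}
Choose an identity \eqref{rep} with $k\ge3+\kappa$. Evaluating it on $\phi$ gives
\begin{equation}\label{final}
\Box\big(\phi-G(\phi)\big)=\sum_i\pa^{I_i}O_i(\phi)+\sum_IA_I(\phi)\,\pa^I\cR+\cR.
\end{equation}
Take $\theta=\min(\kappa,\max(\gamma-\frac32,0))$. Then $\theta<\gamma-1$ and $2+\theta\ge\gamma'$.

We claim that on $\cW$ every term on the right of \eqref{final} has a type with
\[
\tau>2,\qquad i+\tau-1\ge\gamma',\qquad\ell-2\ge\gamma+\delta>\gamma'.
\]
For the first sum this follows from Proposition \ref{prim} and $|I_i|+\tau(O_i)\ge3+\kappa$. The second sum lies in $\cS(4+\kappa,3\gamma)$. For $\cR$ it is \eqref{types}.

Let $\chi\in S^Z(1)$ be a cutoff supported in $\cW$, equal to $1$ on $\{t\ge2,\ |u|\le v/4\}$, and homogeneous of degree zero for $t\ge2$. For each of the terms $\pa^If$ above, Lemma \ref{fs2} applies to $\pa^I(\chi f)$ and its vector fields.

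What is left of the right side of \eqref{final} is supported where $\mu\sim\jr$ and $W_\gamma\sim\jv^{-\gamma}$. There the linear terms lie in $S^Z(\jv^{-\gamma}\jr^{-2-\sigma})$ by Proposition \ref{der}, and the nonlinear terms lie in $S^Z(\jv^{-3\gamma})$. Lemma \ref{fs1} applies to both.

The data of $Z^J(\phi-G(\phi))$ are covered by \eqref{free}, and $G(\phi)\in S^Z(W_\gamma^3)\subset S^Z(W_{\gamma'})$. We conclude that $r|\phi_J|\ls\jv W_{\gamma'}$. Proposition \ref{conv} gives $\phi\in S^Z(W_{\gamma'})$, and Theorem \ref{main} is proved.\qed

\section{Sharpness of the decay rates}\label{sec:sharp}

\subsection{A normal form}\label{ss:nf}
For each $n\ge3$, $d$ and $s$, choose primaries that form a basis modulo $\cI$ of the primaries with these parameters. List all of them as $O_i$, and put $\tau_i=\tau(O_i)$.

By Lemma \ref{span}(1) and polynomial division by $\Box$, each element of degree $n\ge3$ can be written as
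\[
\sum_iD_i(\pa)O_i+\Box G+\sum_IA_I\,\pa^I\Box\phi,
\]
where each polynomial $D_i$ has degree at most one in $\pa_t$. Apply this to the part of $F$ of lowest degree, and substitute $\Box\phi=(\Box\phi-F)+F$. The new terms $A_I\pa^IF$ have higher degree, so we can continue degree by degree. This defines all the $D_i$.

Let $k$ be the least value of $\tau_i+|I|$ over the monomials $\pa^I$ occurring in the $D_i$, and let $k=\infty$ if all $D_i$ vanish. If we stop after degree $n$, the remainder consists of derivatives of primaries of twist greater than $n$. Therefore $\cK(F)\ge k$.

When $k<\infty$ we shall produce a tail of exact order $t^{1-k}$. Theorem \ref{main} then forces
\[
\cK(F)=k.
\]

\subsection{The leading tail}
Let $k<\infty$ and $P=\Box$. Then \eqref{coef} holds for every $\sigma$, and \eqref{siled} follows from the local energy estimate on Minkowski space. We stop the normal form after degree $k$ and decompose the remainder by Lemma \ref{span}(1). On solutions this gives a finite identity
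\begin{equation}\label{nf}
\Box\big(\phi-G(\phi)\big)=\sum_iD_i(\pa)O_i(\phi),
\end{equation}
where the additional primaries from the remainder have $\tau_i>k$. Let $D_i^\circ$ be the homogeneous part of $D_i$ of degree $k-\tau_i$, understood to be zero if $\tau_i>k$.

We construct solutions by Christodoulou's conformal method \cite{Ch}. Embed Minkowski space in the cylinder $\R\times S^3$, and put $\phi=\Lambda_0\hat\phi$ with $\Lambda_0=2\ju^{-1}\jv^{-1}$. The function $\Lambda_0$ and the operators $\Lambda_0^{-1}\pa_\alpha\Lambda_0$ extend smoothly to the cylinder. As $F$ is at least cubic, the equation
\[
(\Box_{\R\times S^3}-1)\hat\phi=\Lambda_0^{-3}F(\Lambda_0\hat\phi)
\]
has smooth coefficients. For small $\eps$, local existence theory gives a smooth solution on $[0,2\pi]\times S^3$. It satisfies $\hat\phi=\eps\hat\phi^{(0)}+O(\eps^3)$ in every $C^j$, where $\phi^{(0)}$ is the free wave with data $(\phi_0,\phi_1)$. If $F$ contains $\pa_t^2\phi$, we take the small root for $\pa_t^2\phi(0)$. In particular (B) holds.

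Inversions provide charts on the cylinder. So \eqref{inv}, combined with a time translation when $|u|\le1$, shows that a primary $O$ of degree $n\ge3$ and twist $\tau$ obeys
\begin{equation}\label{dom}
|O(\phi)|\ls\jv^{-\tau}\ju^{-3}\|\hat\phi\|_{C^d}^n.
\end{equation}
Since $O(\phi)$ is smooth in $(u,1/r,\omega)$, we may define
\[
\cE[O,\phi](\omega)=\int_\R\lim_{r\to\infty}r^\tau O(\phi)(u+r,r\omega)\,du.
\]
This is a homogeneous polynomial of degree $n$ in $\hat\phi$, continuous in the $C^d$ norm.

Let $f=\chi(t)O(\phi)$, where $\chi$ vanishes near $t=0$ and equals $1$ for $t\ge1$. In the coordinates $(u',r',\omega)$, Kirchhoff's formula reads
\begin{equation}\label{kir}
\Box^{-1}f(t,x)=-\frac1{4\pi}\int_{-\infty}^u\int_{S^2}\frac{r'^2f(u'+r',r'\omega)}{t-u'-x\cdot\omega}\,d\omega\,du',\qquad
r'=\frac{(t-u')^2-r^2}{2(t-u'-x\cdot\omega)}.
\end{equation}
Evaluate this at $(\lambda t,\lambda x)$ with $r<t$. By \eqref{dom}, the range $u'\ge\lambda u/2$ contributes $O(\lambda^{-\tau-1})$. On the remaining range $r'\gtrsim\lambda$, and dominated convergence gives
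\begin{align*}
\lambda^{\tau-1}\Box^{-1}f(\lambda t,\lambda x)
&\to-\frac{2^{\tau-2}}{4\pi}\int_{S^2}\cE[O,\phi]\,\frac{(t-x\cdot\omega)^{\tau-3}}{(t^2-r^2)^{\tau-2}}\,d\omega\\
&=c_\tau\int_{S^2}\cE[O,\phi]\,(\pa_t+\omega\cdot\nabla)^{\tau-3}\frac1{t^2-r^2}\,d\omega,
\end{align*}
locally uniformly, with $c_\tau\ne0$.

We insert this in \eqref{nf}. By Huygens' principle, the data and the cutoff $\chi$ do not contribute for large $u$. By Theorem \ref{main}, $G(\phi)(\lambda t,\lambda x)=O(\lambda^{3-3k})$. Hence
\[
\lambda^{k-1}\phi(\lambda t,\lambda x)\to q(\pa)(t^2-r^2)^{-1}
\]
in distributions on $\{r<t\}$, where, for $\xi=(\xi_0,\xi')$,
\begin{equation}\label{q}
q(\xi)=\sum_ic_{\tau_i}D_i^\circ(\xi)\int_{S^2}(\xi_0+\omega\cdot\xi')^{\tau_i-3}\,\cE[O_i,\phi](\omega)\,d\omega.
\end{equation}
The convergence is in fact locally uniform. Indeed, Taylor expansion of $\hat\phi$ at timelike infinity gives a locally uniform expansion of $\phi(\lambda t,\lambda x)$ in powers of $1/\lambda$.

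At $r=t$, the most singular part of $q(\pa)(t^2-r^2)^{-1}$ is a nonzero multiple of $q(t,-x)(t^2-r^2)^{2-k}$. So it remains to show that $q(\xi)\ne0$ for some null $\xi$.

\subsection{Nonvanishing of the tail}
The main point is that different primaries cannot cancel one another in \eqref{q}.

\begin{proposition}\label{indep}
Let $O^1,\dots,O^l$ be primaries of the same degree $n\ge3$, with pairwise distinct parameters $(d,s)$, and not all in $\cI$. Then
\[
\mathcal L(\phi)=\sum_{i=1}^l\int_{S^2}(1+\omega_3)^{\tau(O^i)-3}\,\cE[O^i,\phi](\omega)\,d\omega
\]
is nonzero for some free wave with real $C_c^\infty$ data.
\end{proposition}

\begin{proof}
Suppose not. Schwartz data extend smoothly to $S^3$, and this extension is continuous. By \eqref{dom}, density and complexification, $\mathcal L$ vanishes for all complex Schwartz data.

\emph{Step 1: a conformal chart.}
Put $x^\pm=t\pm x^3$ and $x^\perp=(x^1,x^2)$. On $x^+>0$ define, as in \cite{HM},
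\[
y^+=-1/x^+,\qquad y^\perp=x^\perp/x^+,\qquad y^-=x^--|x^\perp|^2/x^+.
\]
This map is conformal, with $\Lambda=1/x^+$ and $L=\mathsf B(x^+)\mathsf N(y^\perp)$. Here the boost $\mathsf B$ and the null rotation $\mathsf N$ act on vectors $(X^+,X^\perp,X^-)$ by
\begin{align*}
\mathsf B(c)X&=(X^+/c,\ X^\perp,\ cX^-),\\
\mathsf N(z)X&=(X^+,\ X^\perp-zX^+,\ X^--2z\cdot X^\perp+|z|^2X^+).
\end{align*}
On elements of spin $s$, the operator $c^{-s}\mathsf B(c)$ converges as $c\to\infty$ to the projection $\Pi$ onto the highest boost weight.

Fix $u$ and $\omega$ with $\omega_3\ne-1$, and let $r\to\infty$. Then
\[
\frac{x^+}r\to1+\omega_3,\qquad y^+\to0,\qquad y^\perp\to\frac{\omega^\perp}{1+\omega_3},\qquad y^-\to\frac{2u}{1+\omega_3}.
\]
In the limit $dy^-dy^\perp=2(1+\omega_3)^{-3}du\,d\omega$. With $\tilde\phi=x^+\phi$, formula \eqref{cov} therefore gives
\begin{equation}\label{plane}
2\mathcal L(\phi)=\sum_\beta\int_{y^+=0}(y^\perp)^\beta Q_\beta(\tilde\phi)\,dy^-dy^\perp,\qquad
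\sum_\beta z^\beta Q_\beta:=\sum_i\Pi\,\mathsf N(z)O^i.
\end{equation}
The sum over multiindices $\beta$ is finite, and each $Q_\beta$ is annihilated by all $K_\alpha$.

Some $Q_\beta$ lies outside $\cI$. Indeed, take $O^i\notin\cI$. Modulo $\cI$, the span of the $\mathsf N(z)O^i$ is a nonzero space invariant under a unipotent group, so it contains a nonzero fixed vector. In each irreducible Lorentz representation, the vectors fixed by all $\mathsf N(z)$ are those of highest boost weight. Hence $\Pi\mathsf N(z)O^i\notin\cI$ for some $z$. Terms with different $(d,s)$ cannot cancel modulo $\cI$.

\emph{Step 2: test waves.}
For $\varphi\in C_c^\infty((\R\setminus\{0\})\times\R^2)$, the function
\[
\phi=\iint e^{i\nu(x^--2z\cdot x^\perp+|z|^2x^+)}\varphi(\nu,z)\,dz\,d\nu
\]
is a free wave with Schwartz data. Its phase equals $\nu(y^-+x^+|z-y^\perp|^2)$. Let $\hat\varphi$ be the Fourier transform of $\varphi$ in $z$. The formula for the Fourier transform of a Gaussian gives
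\[
\tilde\phi=\frac i{4\pi}\iint e^{i(\nu y^-+p\cdot y^\perp+y^+|p|^2/(4\nu))}\,\nu^{-1}\hat\varphi(\nu,p)\,dp\,d\nu.
\]
So $\tilde\phi$ is smooth across $y^+=0$, and all its derivatives are Schwartz functions on that plane.

Translating $\varphi$ in $z$ translates $\tilde\phi$ in $y^\perp$. This turns \eqref{plane} into a polynomial in the translation vector, which vanishes identically. Let $Q=Q_\beta$, where $|\beta|$ is maximal subject to $Q_\beta\notin\cI$. Elements of $\cI$ vanish on $\tilde\phi$, so the corresponding top coefficient gives
\[
\int_{y^+=0}Q(\tilde\phi)\,dy^-dy^\perp=0\quad\text{for all }\varphi.
\]

Let $\mathsf a(\zeta_1,\dots,\zeta_n)$ be the symmetric symbol of $Q$, where $\zeta_j=(\nu_j,p_j,\eta_j)$ is dual to $(y^-,y^\perp,y^+)$. Put $\pi_j=4\nu_j\eta_j-|p_j|^2$. Polarising the last identity and taking Fourier transforms, we see that $\mathsf a$ vanishes at all real points with
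\[
\textstyle\sum_j\nu_j=0,\qquad\sum_jp_j=0,\qquad\pi_j=0\text{ and }\nu_j\ne0\text{ for all }j.
\]

\emph{Step 3: the ideal of this set.}
We work in the ring of complex polynomials on the linear space $\{\sum\nu_j=0,\ \sum p_j=0\}$. Substituting $\eta_j=|p_j|^2/(4\nu_j)$ in $\mathsf a$ gives the zero rational function. Hence a power of $\nu_1\cdots\nu_n$ times $\mathsf a$ lies in the ideal $(\pi_1,\dots,\pi_n)$.

We claim that no $\nu_j$ is a zero divisor modulo this ideal. By symmetry it suffices to show that $\pi_1,\dots,\pi_n,\nu_1$ is a regular sequence. These $n+1$ polynomials are homogeneous, so this holds if their common zero set has codimension $n+1$. That in turn holds if the zero set meets some linear subspace of dimension $n+1$ only at the origin. Since $n\ge3$, we may take the subspace with coordinates $\nu_1,c_1,c_2,\nu_3,\dots,\nu_n$ given by
\begin{gather*}
p_1=(c_1,0),\qquad p_2=(-c_1,c_2),\qquad p_3=(0,-c_2),\qquad p_j=0\ \ (j>3),\\
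\eta_1=\eta_2=0,\qquad4\eta_j=\nu_j\ \ (j\ge3).
\end{gather*}
On it $\pi_1=-c_1^2$, $\pi_2=-c_1^2-c_2^2$, $\pi_3=\nu_3^2-c_2^2$, and $\pi_j=\nu_j^2$ for $j>3$. Together with $\nu_1$ these vanish only at the origin, which proves the claim.

Therefore $\mathsf a$ lies in the ideal generated by the $\pi_j$, by $\sum\nu_j$, and by the components of $\sum p_j$. After symmetrisation this says that $Q\in\cI+\pa\cB$. By Lemma \ref{span}(2), $Q\in\cI$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $n$ be the least degree of an $O_i$ with $D_i^\circ\ne0$. A nonzero polynomial of degree at most one in $\xi_0$ cannot vanish on both halves of the null cone. After a rotation of the coordinates, we may therefore assume that $D_i^\circ(\xi)\ne0$ at $\xi=(1,0,0,1)$ for some such $i$ of degree $n$. By \eqref{q},
\[
q(\xi)=\eps^n\mathcal L(\phi^{(0)})+O(\eps^{n+1}).
\]
Here $\mathcal L$ is as in Proposition \ref{indep}, for the primaries obtained by grouping the terms $c_{\tau_i}D_i^\circ(\xi)O_i$ of degree $n$ according to $(d,s)$. They are not all in $\cI$, since the $O_i$ are independent modulo $\cI$.

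Thus $\mathcal L$ is a nonzero continuous polynomial in the data, and $\{\mathcal L\ne0\}$ is open and dense. For data in this set and small $\eps$, we have $q(\xi)\ne0$. As explained in Section \ref{ss:nf}, this also proves that $\cK(F)=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Let $V=\eps_0\chi_1(u)\chi_2(r)r^{-2-\sigma}$ with smooth $\chi_1,\chi_2\ge0$. We take $\chi_1\not\equiv0$ supported in $(-1,1)$, and $\chi_2$ supported in $r\ge2$ and equal to $1$ for large $r$. Then \eqref{coef} holds. For small $\eps_0$, \eqref{siled} follows from the Minkowski estimate by absorption.

Let $\phi^{(0)}=r^{-1}(f(u)-f(v))$, where $f\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Solve $(\Box+V)\phi=F(\phi)$ with the data of $\eps\phi^{(0)}$. The solution is supported in $u\ge-2$.

Global existence for small $\eps_0,\eps$ follows from the usual vector field bootstrap (cf.\ \cite[Chapter VI]{HoL}). Assume that
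\[
|\Gamma^{\le N}\phi|\le C_0\eps\jv^{-1}\ju^{-1/2}.
\]
Then two low order factors of $F$, as well as $V$, are $O(\jv^{-2}\ju^{-1})$ with a small constant. The energy inequality and Hardy's inequality $\|\ju^{-1}w\|_{L^2}\ls\|\nabla w\|_{L^2}$ give $\|\pa\Gamma^{\le N+4}\phi(t)\|_{L^2}\ls\eps$. The Klainerman--Sobolev inequality then gives $|\Gamma^{\le N+2}\phi|\ls\eps\jv^{-1}\ju^{1/2}$. Therefore
\[
|\Box\Gamma^{\le N}\phi|\ls(C_0\eps_0\eps+C_0^2\eps^3)\jv^{-3}\ju^{-1/2}.
\]
By \eqref{duh},
\[
|\Gamma^{\le N}(\phi-\eps\phi^{(0)})|\ls(C_0\eps_0\eps+C_0^2\eps^3)\jv^{-1}\ju^{-1/2}.
\]
This closes the bootstrap and gives (B). It also gives $\phi\ge\eps/(2r)$ on the support of $V$.

Fix $\eps_0$. By \eqref{kir}, $|\Box^{-1}(V\phi)|\ge c\eps t^{-2-\sigma}$ on $r=t/2$ for large $t$, with $c>0$ independent of $\eps$. Now consider the last step of the iteration, where $\kappa=\sigma$ and $\cR=-V\phi$ in \eqref{final}. All bounds for $\phi$ in that proof have constants $O(\eps)$, because this is true of (B) and \eqref{data}. The data do not contribute for large $u$. The term $G(\phi)$ and the other sources in \eqref{final} are at least cubic, so they contribute $O(\eps^3t^{-2-\sigma})$. Taking $\eps$ small finishes the proof.
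\end{proof}

\subsection{The examples}\label{ss:ex}
We verify Example \ref{ex}, writing $\equiv$ for equality modulo $\Box\cB+\cI$.

(1) The element $\phi^n$ is a primary of twist $n$ outside $\cI$, and a monomial $\pa^I$ is not divisible by $\Box$. Hence $k=n+|I|$.

(2) Let $O_{\alpha\beta}$ be the trace-free part of $\phi^2\pa_\alpha\pa_\beta\phi-2\phi\,\pa_\alpha\phi\,\pa_\beta\phi$. Its components span an irreducible space of primaries of spin $2$ and twist $3$, which is not contained in $\cI$. A direct computation gives $F\equiv-\frac14\pa^\alpha\pa^\beta O_{\alpha\beta}$. The later terms of the normal form have degree at least five, so $k=5$.

(3) Put $Y=\pa_t\phi$. From $\Box(Y^3)=6F+3Y^2\Box Y$, the cubic part of the normal form vanishes. The quintic term is
\[
-\tfrac12Y^2\pa_tF\equiv-\tfrac16\,\pa^\alpha\big(Y^4\pa_\alpha\pa_tY\big),
\]
and the later terms have degree at least seven. So $\cK\ge6$. The derivation of \eqref{q} applies to $Y^4\pa_\alpha\pa_tY$ with $\tau=5$. For $\phi^{(0)}=r^{-1}(f(u)-f(v))$, the coefficient of $\eps^5$ in $q(1,0,0,1)$ is a nonzero multiple of $\int(f')^4f'''\,du$. This is nonzero for suitable $f\in C_c^\infty$, so $\cK=6$.

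(4) By Nirenberg's substitution, $\int_0^\phi e^{-s^2/2}ds$ is a free wave whenever $\Box\phi=F$. Small solutions with compactly supported data therefore have no tail. By Theorem \ref{sharp}(1), $\cK=\infty$.

\end{document}
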